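\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\PFA}{\ensuremath{\mathsf{PFA}}}
\newcommand{\ISP}{\ensuremath{\mathsf{ISP}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{On guessing models and the strength of the proper forcing axiom}
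\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viale and Wei\ss\ proved that the proper forcing axiom \PFA\ implies
$\ISP(\omega_2)$, a form of supercompactness for $\omega_2$.
We give a short proof of their theorem.
It uses a single forcing with finite conditions, whose properness comes from
the compactness of $2^\lambda$.
We then derive their lower bounds directly: to force \PFA\ by a standard
iteration one needs a strongly compact cardinal, and a supercompact cardinal
if the iteration is proper.
\end{abstract}

\section{Introduction}

Baumgartner obtained a model of \PFA\ by turning a supercompact cardinal into
$\omega_2$, and it has long been conjectured that no weaker assumption
suffices. Some of the best evidence for this conjecture is due to Viale and
Wei\ss~\cite{VW}. Wei\ss~\cite{weiss} had isolated a principle $\ISP(\kappa)$
which for inaccessible $\kappa$ is equivalent to supercompactness. The main
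theorem of~\cite{VW} says that \PFA\ implies $\ISP(\omega_2)$. From it they
deduced that if an inaccessible $\kappa$ becomes $\omega_2$ in an extension
that satisfies \PFA\ and has the $\kappa$-covering and $\kappa$-approximation
properties, then $\kappa$ was strongly compact, and even supercompact if the
extension is by a proper forcing.

The difficulty lies in producing guessing models from \PFA. In~\cite{VW} one
adds a Cohen real and then collapses $2^\lambda$. By a theorem that goes back
to Mitchell~\cite{mitchell,krueger}, this has the $\omega_1$-approximation
property, so a certain tree has only $\omega_1$ many cofinal branches. These
are removed by means of a Baumgartner function~\cite{baumgartner}, and the
remainder is specialized by a third forcing, which is ccc by the theorem of
Baumgartner, Malitz, and Reinhardt~\cite{BMR}. Finally a lemma of Woodin
reflects the situation to a model of size $\omega_1$, and the branches of the
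reflected tree are analyzed. The later proofs and variations we know
of~\cite{viale,CK,cox,LS} keep the plan of a collapse with the approximation
property followed by a specialization.

The proof given here needs none of these results, and it involves no
iteration and no forcing names. We apply \PFA\ to one poset, which adds a
chain of countable models and colors those partial functions that the models
fail to guess. Its properness is shown by passing to a finite subcover of an
open cover (Lemma~\ref{lem.proper}). The union of the chain is then a
guessing model by Fodor's lemma (Theorem~\ref{thm.guessing}). All of this is
done in Section~\ref{sect.PFA}. Sections~\ref{sect.iterations}
and~\ref{sect.ground} prove the lower bounds. There we read off the required
ultrafilters from a guessing model, so that the characterizations of large
cardinals by lists are not needed either.

Several ingredients come from earlier work. Chains of models as side
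conditions are due to Todor\v{c}evi\'c~\cite{todorcevic}. Our way of making
the chain continuous is a variant of Baumgartner's club forcing with finite
conditions~\cite{baumgartner} and of Neeman's decorations~\cite{neeman1};
Cox~\cite{cox} already used such chains in constructing guessing models. The
closest relatives of our poset are those of Neeman~\cite{neeman2} and
Mohammadpour~\cite{mohammadpour} for trees of height $\omega_2$. They combine
finite specializing functions with side conditions and treat a node according
to whether it lies on a branch belonging to a given model. Our open cover does
the work of the ultrafilter in the usual proof of the theorem of~\cite{BMR},
and of a lemma on unguessed functions in~\cite[Section~2]{mohammadpour};
compare also~\cite{CZ}. Proposition~\ref{prop.ISP} is from~\cite{VW}, the
proof of Lemma~\ref{lem.iteration} is Mitchell's argument with strongly
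generic conditions~\cite{mitchell2}, and Lemma~\ref{lem.magidor} is an
argument of Magidor that appears in~\cite{VW}. We include proofs of all three.

\subsection*{Notation}

We write $P(X)$ for the power set of $X$, $P_\kappa X$ for the set of its
subsets of size less than $\kappa$, and $f[a]$ for the image of $a$ under $f$.
The symbol $\subset$ allows equality, and $\cof(\omega)$ is the class of
ordinals of cofinality $\omega$. For $F\colon P_\omega X\to P_\kappa X$ let
$\Cl_F$ be the set of $x\in P_\kappa X$ with $F(z)\subset x$ for all finite
$z\subset x$. Every club in $P_\kappa X$ includes a set of this form. For this
and other textbook facts see~\cite{jech}.

Let $\theta>\omega_2$ be regular and $M\prec H_\theta$. We use without comment
that finite subsets of $M$ are elements of $M$, that countable elements of $M$
are subsets of $M$, and that the latter extends to elements of size $\omega_1$
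if $\omega_1\subset M$.

\section{The principle \textsf{ISP}}

The following notions are from~\cite{weiss,VW}. Let $\kappa$ be regular and
uncountable and let $\lambda\geq\kappa$ be a cardinal.

\begin{definition}
A \emph{$P_\kappa\lambda$-list} is a sequence
$D=\langle d_a\mid a\in P_\kappa\lambda\rangle$ with $d_a\subset a$ for
all~$a$.
\begin{itemize}
\item $D$ is \emph{slender} if for all sufficiently large $\theta$, club many
$M\in P_\kappa H_\theta$ satisfy $d_{M\cap\lambda}\cap b\in M$ for every
$b\in M\cap P_{\omega_1}\lambda$.
\item A set $e\subset\lambda$ is an \emph{ineffable branch} of $D$ if
$\{a\in P_\kappa\lambda\mid d_a=e\cap a\}$ is stationary.
\end{itemize}
$\ISP(\kappa,\lambda)$ asserts that all slender $P_\kappa\lambda$-lists have
ineffable branches, and $\ISP(\kappa)$ asserts this for all
$\lambda\geq\kappa$.
\end{definition}

\section{Guessing models}

\begin{definition}
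Let $M\prec H_\theta$ and $X\in M$.
\begin{itemize}
\item A set $d\subset X$ is \emph{$M$-approximated} if $d\cap b\in M$ for
every $b\in M\cap P_{\omega_1}X$.
\item $M$ is \emph{$X$-guessing} if for every $M$-approximated $d\subset X$
there is $e\in M$ with $e\subset X$ and $e\cap M=d\cap M$.
\item $M$ is \emph{internally club} if it is the union of a continuous
$\subset$-increasing sequence, of order type $\omega_1$, of countable elements
of $M$.
\end{itemize}
Let $\mathcal{G}(X,\theta)$ be the set of all internally club, $X$-guessing
$M\prec H_\theta$ with $\omega_1\cup\{X\}\subset M$.
\end{definition}

Being internally club will matter only in Lemma~\ref{lem.magidor}.

\begin{proposition}\label{prop.ISP}
Let $\lambda\geq\omega_2$. If $\mathcal{G}(\lambda,\theta)$ is stationary in
$P_{\omega_2}H_\theta$ for all sufficiently large regular $\theta$, then
$\ISP(\omega_2,\lambda)$ holds.
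\end{proposition}

\begin{proof}
Let $D=\langle d_a\mid a\in P_{\omega_2}\lambda\rangle$ be slender. Take a
large regular $\theta$ and an $M\in\mathcal{G}(\lambda,\theta)$ that contains
$D$ and lies in a club witnessing slenderness. Then $d_{M\cap\lambda}$ is
$M$-approximated, so $d_{M\cap\lambda}=e\cap M$ for some $e\subset\lambda$ in
$M$. Thus $M\cap\lambda$ belongs to $S=\{a\mid d_a=e\cap a\}$, and $S\in M$.
If $S$ were nonstationary, $M$ would contain an
$F\colon P_\omega\lambda\to P_{\omega_2}\lambda$ with
$\Cl_F\cap S=\emptyset$. But $\omega_1\subset M$ gives $M\cap\lambda\in\Cl_F$.
\end{proof}

\section{Guessing models under \textsf{PFA}}\label{sect.PFA}

Fix a set $X\supset\omega_1$, a regular $\theta$ with $P(X)\in H_\theta$, and
a function $F\colon P_\omega H_\theta\to P_{\omega_2}H_\theta$. Our aim is to
find a member of $\mathcal{G}(X,\theta)\cap\Cl_F$.

In this section a \emph{model} is a countable elementary substructure of
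$\mathfrak{A}=\langle H_\theta,\in,X,F\rangle$, where $X$ is a constant. The
\emph{height} of a model $N$ is the ordinal $N\cap\omega_1$. If $K\in N$ are
models, then $K\subset N$ and $K$ has smaller height than $N$.

A \emph{node} is a partial function from $X$ to $2$. For a node $s$ let
\[
  [s]=\{e\in 2^X\mid s\subset e\}.
\]
This is a nonempty closed subset of the product space $2^X$. We say that a
model $N$ \emph{respects} $s$ if
\[
  s\in N\quad\text{or}\quad [s]\cap N=\emptyset.
\]

\begin{definition}\label{def.P}
$\PP$ consists of the triples $p=(\NN_p,f_p,c_p)$ of finite sets such that
\begin{enumerate}[label=(\roman*)]
\item $\NN_p$ is a set of models, linearly ordered by $\in$,
\item $f_p$ is a partial function from $\omega_1$ to $H_\theta$, and
$f_p[N\cap\omega_1]\subset N$ for all $N\in\NN_p$,
\item $c_p$ is a partial function from the nodes to $\omega$, and
$c_p(s)\neq c_p(t)$ whenever $s\subsetneq t$ are in its domain,
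\item every $N\in\NN_p$ respects every $s\in\dom c_p$.
\end{enumerate}
We order $\PP$ by reverse inclusion in each coordinate.
\end{definition}

Call the elements of $\NN_p$, $f_p$, and $c_p$ the \emph{entries} of $p$. Each
instance of (i)--(iv) concerns at most two entries. For $q\in\PP$ and
$N\in\NN_q$ put
\[
  q\rest N=(\NN_q\cap N,\ f_q\cap N,\ c_q\cap N).
\]
This is a condition in $N$. It is extended by $q$, and
$\dom c_{q\rest N}=N\cap\dom c_q$.

\begin{lemma}\label{lem.amalgam}
Let $q\in\PP$ and $N\in\NN_q$, and let $r\in\PP\cap N$ extend $q\rest N$.
Suppose $s\not\subset t$ for all $s\in\dom c_r-\dom c_{q\rest N}$ and all
$t\in\dom c_q$. Then $q$ and $r$ are compatible.
\end{lemma}

\begin{proof}
We show that the coordinatewise union is a condition. It suffices to compare
each entry of $q$ outside $N$ with the entries of $r$ outside $q\rest N$. All
entries of $r$ are elements of $N$, and its models are subsets of $N$.

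A model in $\NN_q-N$ includes $N$ by (i). So it contains the models of $r$,
the values of $f_r$, and the nodes in $\dom c_r$.

If $(\gamma,x)\in f_q-N$, then $\gamma\notin N$ by (ii). So $\gamma$ is
neither in $\dom f_r$ nor in a model of $r$.

If $t\in\dom c_q-N$, then $[t]\cap N=\emptyset$ by (iv). So the models of $r$
respect $t$. Let $s\in\dom c_r-\dom c_{q\rest N}$. Then $[s]$ meets $N$, as
$s\in N$, and hence $t\not\subset s$. By assumption also $s\not\subset t$.
\end{proof}

\begin{lemma}\label{lem.proper}
$\PP$ is proper.
\end{lemma}

\begin{proof}
Let $\chi$ be large and regular, let $N^*\prec H_\chi$ be countable with
$\mathfrak{A},\PP\in N^*$, and let $p\in\PP\cap N^*$. Then
$N=N^*\cap H_\theta$ is a model containing all entries of $p$, so
$p'=(\NN_p\cup\{N\},f_p,c_p)$ is a condition. To see that $p'$ is
$(N^*,\PP)$-generic, let $D\in N^*$ be dense and let $q\leq p'$. We may assume
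$q\in D$, and we have to find an $r\in D\cap N^*$ compatible with $q$.

Let $t_0,\dots,t_{m-1}$ list $\dom c_q$, and let
$R=\{r\in D\mid r\leq q\rest N\}$. For $r\in R$ consider the open set
\[
  O_r=\{\vec e\in(2^X)^m\mid e_i\notin[s]\text{ for all $i<m$ and all }
        s\in\dom c_r-\dom c_{q\rest N}\}.
\]
The family $\langle O_r\mid r\in R\rangle$ is defined from $\PP$, $D$, $X$,
$m$, and $q\rest N$, so it belongs to $N^*$. It covers $(2^X)^m$. For
otherwise some uncovered point would lie in $N^*$, and so have its coordinates
in $N$. But $q\in R$, and by (iv) every such point is in $O_q$.

By Tychonoff's theorem there is a finite $R_0\subset R$ such that the sets
$O_r$ for $r\in R_0$ cover $(2^X)^m$. By elementarity we can take
$R_0\in N^*$, and then $R_0\subset N$. Choose $y_i\in[t_i]$ for $i<m$, and
choose $r\in R_0$ with $\vec y\in O_r$. No $s\in\dom c_r-\dom c_{q\rest N}$ is
a subset of any $y_i$, so none is a subset of any $t_i$. By
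Lemma~\ref{lem.amalgam}, $r$ is compatible with $q$.
\end{proof}

\begin{theorem}\label{thm.guessing}
Assume \PFA. If $\omega_1\subset X$ and $\theta$ is regular with
$P(X)\in H_\theta$, then $\mathcal{G}(X,\theta)$ is stationary in
$P_{\omega_2}H_\theta$.
\end{theorem}

\begin{proof}
Given $F$, form $\PP$ as above. Fix an enumeration
$\langle x_{N,n}\mid n<\omega\rangle$ of each model $N$. For nonzero limit
$\alpha<\omega_1$, $n<\omega$, and $\gamma<\omega_1$ define subsets
$A_{\alpha,n}$ and $B_\gamma$ of $\PP$ as follows.
\begin{itemize}
\item $p\in A_{\alpha,n}$ if $\alpha\in f_p[\alpha]$, or if
$x_{N,n}\in f_p[\alpha]$ for some $N\in\NN_p$ of height $\alpha$.
\item $p\in B_\gamma$ if $f_p(\gamma)$ is defined and, in case it is a node
respected by all models of $p$, belongs to $\dom c_p$.
\end{itemize}

\begin{claim}
These sets are dense.
\end{claim}

\begin{claimproof}
Let $p\in\PP$. To meet $A_{\alpha,n}$, let $x=x_{N,n}$ if $p$ has a model $N$
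of height $\alpha$, and let $x=\alpha$ otherwise. In both cases $x$ belongs to
all models of $p$ of height at least $\alpha$. Pick $\beta<\alpha$ outside
$\dom f_p$ and outside the remaining models of $p$, and add $(\beta,x)$ to
$f_p$.

To meet $B_\gamma$, first add $(\gamma,\emptyset)$ to $f_p$ if $f_p(\gamma)$
is undefined. If the value at $\gamma$ is a node respected by all models of
$p$ and is not in $\dom c_p$, assign to it a number not yet used by $c_p$.
\end{claimproof}

By \PFA\ and Lemma~\ref{lem.proper} some filter $G$ meets all these sets. Let
$(\NN,f,c)$ be its coordinatewise union. Any two entries occur in a common
condition, so this triple satisfies (i)--(iv). Moreover $\dom f=\omega_1$. Let
$M=f[\omega_1]$. Since $G$ meets each $B_\gamma$,
\begin{equation}\label{eq.colored}
  \text{every node in $M$ that is respected by all $N\in\NN$ lies in $\dom c$.}
\end{equation}

Let $E$ be the club of nonzero limit $\alpha<\omega_1$ with
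$f[\alpha]\cap\omega_1\subset\alpha$, and let $\alpha\in E$. As $G$ meets each
$A_{\alpha,n}$ and $\alpha\notin f[\alpha]$, there is a model $N_\alpha\in\NN$
of height $\alpha$, unique by (i), and $N_\alpha\subset f[\alpha]$. With (ii)
we get
\[
  N_\alpha=f[\alpha].
\]
So $\langle N_\alpha\mid\alpha\in E\rangle$ is a continuous $\in$-chain of
models with union $M$. Hence $M$ is internally club and
$\omega_1\subset M\prec\mathfrak{A}$, which implies $X\in M$ and $M\in\Cl_F$.

It remains to show that $M$ is $X$-guessing. Let $d\subset X$ be
$M$-approximated, with characteristic function $h\in2^X$. For $\alpha\in E$
the node $s_\alpha=h\rest(N_\alpha\cap X)$ is in $M$, because
$N_\alpha\cap X$ is a countable element of $M$. Put
\[
  S=\{\alpha\in E\mid[s_\alpha]\cap N_\alpha\neq\emptyset\}.
\]

\begin{claim}
$E-S$ is countable.
\end{claim}

\begin{claimproof}
Let $\alpha\in E-S$ and $N\in\NN$. If $N\subset N_\alpha$, then
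$[s_\alpha]\cap N=\emptyset$. Otherwise $N_\alpha\in N$, and any
$e\in[s_\alpha]\cap N$ gives $s_\alpha=e\rest(N_\alpha\cap X)\in N$. So $N$
respects $s_\alpha$, and $s_\alpha\in\dom c$ by~\eqref{eq.colored}. The nodes
$s_\alpha$ increase strictly, since $\omega_1\cap\dom s_\alpha=\alpha$. By
(iii), the map $\alpha\mapsto c(s_\alpha)$ is an injection of $E-S$ into
$\omega$.
\end{claimproof}

Thus $S$ is stationary. For each $\alpha\in S$ there is $\gamma<\alpha$ with
$f(\gamma)\in[s_\alpha]$, and by Fodor's lemma one $\gamma$ serves for
unboundedly many $\alpha$. Then $f(\gamma)\in M$ agrees with $h$ on $M\cap X$,
so it is the characteristic function of a set $e\in M$ with $e\cap M=d\cap M$.
\end{proof}

\begin{theorem}[Viale and Wei\ss]\label{thm.main}
\PFA\ implies $\ISP(\omega_2)$.
\end{theorem}

\begin{proof}
For $\lambda\geq\omega_2$ apply Theorem~\ref{thm.guessing} with $X=\lambda$,
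and then Proposition~\ref{prop.ISP}.
\end{proof}

Theorem~\ref{thm.guessing} also gives stationarily many models that are
$z$-guessing for all of their elements $z$. Indeed, let $\rho>\omega_2$ be
regular, $M\in\mathcal{G}(H_\rho,\theta)$, and $z\in M\cap H_\rho$. An
$(M\cap H_\rho)$-approximated subset of $z$ is $M$-approximated, and if
$e\in M$ guesses it, then so does $e\cap z\in M\cap H_\rho$.

\section{An interlude on iterations}\label{sect.iterations}

Let $\kappa$ be regular and uncountable. The first of the next two definitions
is due to Hamkins~\cite{hamkins}, and the second is from~\cite{VW}.

\begin{definition}
Let $V$ be an inner model of $W$, both satisfying \ZFC. Let $x$ range over the
sets in $W$ that are subsets of $V$.
\begin{itemize}
\item $(V,W)$ has the \emph{$\kappa$-covering property} if each $x$ with
$|x|^W<\kappa$ is included in some $z\in V$ with $|z|^V<\kappa$.
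\item $(V,W)$ has the \emph{$\kappa$-approximation property} if $x\in V$
whenever $x\cap z\in V$ for all $z\in V$ with $|z|^V<\kappa$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{standard iteration of length $\kappa$} is the direct limit
$\mathbb{Q}$ of an iteration $\langle\mathbb{Q}_\alpha\mid\alpha<\kappa\rangle$
in which every $\mathbb{Q}_\alpha$ has size less than $\kappa$ and
stationarily many $\mathbb{Q}_\alpha$ are direct limits.
\end{definition}

\begin{lemma}\label{lem.iteration}
If $G$ is $V$-generic for a standard iteration $\mathbb{Q}$ of length
$\kappa$, then $(V,V[G])$ has the $\kappa$-covering and
$\kappa$-approximation properties.
\end{lemma}

\begin{proof}
Regard each $\mathbb{Q}_\alpha$ as a subset of $\mathbb{Q}$, and let $\chi$ be
large and regular. In a continuous chain of length $\kappa$ of elementary
submodels we can find a $Y\prec H_\chi$ of size less than $\kappa$, containing
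the iteration and any given parameter, such that $\alpha=Y\cap\kappa$ is an
ordinal at which a direct limit is taken. Then
$Y\cap\mathbb{Q}=\bigcup_{\beta<\alpha}\mathbb{Q}_\beta=\mathbb{Q}_\alpha$. So
for every $q\in\mathbb{Q}$ we have $q\rest\alpha\in Y$, and all extensions of
$q\rest\alpha$ in $Y$ are compatible with $q$.

Let $A$ be a maximal antichain, and take such a $Y$ with $A\in Y$. If
$q\in A$, then by elementarity $q\rest\alpha$ and some $q'\in A\cap Y$ have a
common extension in $Y$. So $q$ is compatible with $q'$, and $q=q'$. Hence
$A\subset Y$. Thus $\mathbb{Q}$ is $\kappa$-cc, which gives
$\kappa$-covering.

Now let $z\in V$, let $p$ force $\dot x\subset z$ and $\dot x\notin V$, and
take $Y$ with $p,\dot x,z\in Y$. It suffices to show that no $q\leq p$ forces
$\dot x\cap Y$ to equal a particular set in $V$. Since $q\rest\alpha\leq p$,
there are $u\in z$ and two extensions of $q\rest\alpha$ that decide
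$u\in\dot x$ in opposite ways. By elementarity all three can be found in $Y$.
Both extensions are then compatible with $q$, so $q$ does not decide
$u\in\dot x$.
\end{proof}

\section{Ultrafilters in the ground model}\label{sect.ground}

\begin{theorem}[Viale and Wei\ss]\label{thm.ground}
Suppose $\kappa$ is inaccessible in $V$, the pair $(V,W)$ has the
$\kappa$-covering and $\kappa$-approximation properties, and $W$ satisfies
\PFA\ and $\kappa=\omega_2$. Then $\kappa$ is strongly compact in $V$. It is
supercompact in $V$ if in addition
\begin{itemize}
\item[$(*)$] whenever $V$ satisfies that $\gamma<\kappa$ is regular and
uncountable and $S\subset\gamma\cap\cof(\omega)$ is stationary, $S$ is
stationary in $\gamma$ in $W$.
\end{itemize}
\end{theorem}

We prove this in three lemmas, working in $W$ under the hypotheses of the
first sentence of the theorem. As $\kappa$ is a cardinal of $W$, the two models
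agree on which sets of $V$ have size less than $\kappa$. Fix a regular
$\lambda\geq\kappa$. Let $Z=(P_\kappa\lambda)^V$, and let $X=H_\rho^V$ for a
regular $\rho$ so large that $P^V(P^V(Z))\in X$. By
Theorem~\ref{thm.guessing} there are $\theta$ and $M\in\mathcal{G}(X,\theta)$
with $\kappa,\lambda,Z\in M$. Elements of $M$ of size less than $\kappa$ are
subsets of $M$. If $b\in M\cap X$, then $P^V(b)=\{x\in X\mid x\subset b\}$
belongs to $M$.

\begin{lemma}\label{lem.Vguess}
For every $d\in V$ with $d\subset X$ there is $e\in M\cap V$ with
$e\cap M=d\cap M$.
\end{lemma}

\begin{proof}
The set $B=(P_\kappa X)^V=\{b\in X\mid|b|<\kappa\}$ is in $M$. If
$b\in B\cap M$, then $|P^V(b)|<\kappa$ by inaccessibility, so
$d\cap b\in P^V(b)\subset M$. By covering and elementarity, every member of
$M\cap P_{\omega_1}X$ is included in such a $b$. So $d$ is $M$-approximated,
and there is $e\subset X$ in $M$ with $e\cap M=d\cap M$.

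For $b\in B\cap M$ we have $b\subset M$, so $e\cap b=d\cap b\in X$. By
elementarity $e\cap b\in X$ for all $b\in B$. The approximation property gives
$e\in V$.
\end{proof}

\begin{lemma}\label{lem.ultrafilter}
In $V$ there is a fine $\kappa$-complete ultrafilter on $Z$. If
$M\cap\lambda\in V$, there is one that is also normal.
\end{lemma}

\begin{proof}
By covering choose $a\in Z$ with $M\cap\lambda\subset a$, taking
$a=M\cap\lambda$ if this set is in $V$. Apply Lemma~\ref{lem.Vguess} to
$\{A\in P^V(Z)\mid a\in A\}$ and intersect the result with $P^V(Z)$. We obtain
$U\in M\cap X$ such that $U\subset P^V(Z)$ and
\begin{equation}\label{eq.U}
  A\in U\iff a\in A\qquad\text{for all }A\in M\cap P^V(Z).
\end{equation}
The properties required of $U$ in $V$ are universal statements about elements
of $X$. By elementarity it is enough to check them for elements of $M\cap X$.

The ultrafilter axioms are then immediate from~\eqref{eq.U}. If
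$\xi\in M\cap\lambda$, then $\xi\in a$, so $\{x\in Z\mid\xi\in x\}\in U$. If
$\mathcal{A}\in M\cap X$ is a nonempty subset of $U$ of size less than
$\kappa$, then $\mathcal{A}\subset M$, so $a\in\bigcap\mathcal{A}$ and
$\bigcap\mathcal{A}\in U$. Finally, suppose $a=M\cap\lambda$ and let
$g\in M\cap X$ be a choice function on $Z-\{\emptyset\}$. Then $\xi=g(a)$ is
in $M$, so $\{x\mid g(x)=\xi\}\in U$ by~\eqref{eq.U}.
\end{proof}

\begin{lemma}\label{lem.magidor}
If $(*)$ holds, then $M\cap\lambda\in V$.
\end{lemma}

\begin{proof}
Let $\delta=\sup(M\cap\lambda)$. If the sets $N_\alpha$ witness that $M$ is
internally club, then the ordinals $\sup(N_\alpha\cap\lambda)$ lie in
$M\cap\lambda$ and converge continuously to $\delta$. So $\cf\delta=\omega_1$,
and $M\cap\lambda$ includes a club of $\delta$. By covering,
$\cf^V\delta<\kappa$.

By Solovay's splitting theorem, $V$ has a sequence
$\langle S_\xi\mid\xi<\lambda\rangle$ of disjoint stationary subsets of
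$\lambda\cap\cof(\omega)$, all in the sense of $V$. This is expressible in
$X$, so we can take the sequence in $M$. It suffices to prove
\[
  M\cap\lambda=\{\xi<\lambda\mid
     V\models\text{$S_\xi\cap\delta$ is stationary in $\delta$}\}.
\]

Suppose $S_\xi\cap\delta$ is stationary in $V$. Pulling it back along an
increasing continuous cofinal map $\cf^V\delta\to\delta$ in $V$, we see from
$(*)$ that it is stationary in $W$. So it contains some $\beta\in M$. Then
$\xi\in M$, as $\xi$ is the unique index with $\beta\in S_\xi$.

Conversely, let $\xi\in M\cap\lambda$ and let $C\in V$ be club in $\delta$.
Lemma~\ref{lem.Vguess} gives $e\in M\cap V$ with $e\cap M=C\cap M$, and we may
assume $e\subset\lambda$. Since $M$ includes a club of $\delta$, the set
$C\cap M$ is unbounded in $\delta$. By elementarity $e$ is unbounded in
$\lambda$. As $e\in V$, some $\beta\in S_\xi$ is a limit point of $e$, and we
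can take $\beta\in M$. Then $M$ contains a countable cofinal subset of
$e\cap\beta$, which is included in $e\cap M\subset C$. Since $\beta<\delta$,
we conclude that $\beta\in C\cap S_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ground}]
By Lemma~\ref{lem.ultrafilter}, $V$ has fine $\kappa$-complete ultrafilters on
$P_\kappa\lambda$ for arbitrarily large $\lambda$. Under $(*)$ they can be
taken normal, by Lemma~\ref{lem.magidor}.
\end{proof}

Proper forcing preserves stationary sets of ordinals of cofinality $\omega$,
so $(*)$ holds whenever $W$ is a proper forcing extension of $V$. Combining
Theorem~\ref{thm.ground} with Lemma~\ref{lem.iteration} therefore yields the
following.

\begin{corollary}[Viale and Wei\ss]
Let $\kappa$ be inaccessible, and let $\mathbb{Q}$ be a standard iteration of
length $\kappa$ that forces \PFA\ and $\kappa=\omega_2$. Then $\kappa$ is
strongly compact. If $\mathbb{Q}$ is proper, then $\kappa$ is supercompact.
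\end{corollary}

\section{Conclusion}

We used \PFA\ only to obtain the triple $(\NN,f,c)$. The argument that $M$ is
$X$-guessing can be repeated, with the same triple, in any outer model of
\ZFC\ with the same $\omega_1$. So the models constructed here are both
internally club, as in~\cite{viale}, and indestructibly $X$-guessing in the
sense of Cox and Krueger~\cite{CK}.

The hypotheses of the lower bounds are those of~\cite{VW}. In particular
Theorem~\ref{thm.ground} starts from a given inner model with the covering and
approximation properties, and our proof offers no way of finding such a model
from \PFA\ alone.

\begin{thebibliography}{99}

\bibitem{baumgartner}
J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, Handbook
of set-theoretic topology, North-Holland, Amsterdam, 1984, pp.~913--959.

\bibitem{BMR}
J.~E. Baumgartner, J.~Malitz, and W.~Reinhardt, \emph{Embedding trees in the
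rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem{CZ}
D.~Chodounsk\'y and J.~Zapletal, \emph{Why Y-c.c.}, arXiv:1409.4596.

\bibitem{cox}
S.~Cox, \emph{Forcing axioms, approachability, and stationary set reflection},
arXiv:1807.06129.

\bibitem{CK}
S.~Cox and J.~Krueger, \emph{Indestructible guessing models and the
continuum}, arXiv:1510.05297.

\bibitem{hamkins}
J.~D. Hamkins, \emph{Extensions with the approximation and cover properties
have no new large cardinals}, Fund. Math. \textbf{180} (2003), 257--277.

\bibitem{jech}
T.~Jech, \emph{Set theory}, third millennium ed., Springer, Berlin, 2003.

\bibitem{krueger}
J.~Krueger, \emph{A general Mitchell style iteration}, MLQ Math. Log. Q.
\textbf{54} (2008), 641--651.

\bibitem{LS}
C.~Lambie-Hanson and \v{S}.~Stejskalov\'a, \emph{Guessing models, trees, and
cardinal arithmetic}, arXiv:2303.01366.

\bibitem{mitchell}
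W.~J. Mitchell, \emph{Aronszajn trees and the independence of the transfer
property}, Ann. Math. Logic \textbf{5} (1972/73), 21--46.

\bibitem{mitchell2}
W.~J. Mitchell, \emph{On the Hamkins approximation property}, Ann. Pure Appl.
Logic \textbf{144} (2006), 126--129.

\bibitem{mohammadpour}
R.~Mohammadpour, \emph{Specialising trees with small approximations I},
arXiv:2101.01594.

\bibitem{neeman1}
I.~Neeman, \emph{Forcing with sequences of models of two types}, Notre Dame J.
Form. Log. \textbf{55} (2014), 265--298.

\bibitem{neeman2}
I.~Neeman, \emph{Two applications of finite side conditions at $\omega_2$},
Arch. Math. Logic \textbf{56} (2017), 983--1036.

\bibitem{todorcevic}
S.~Todor\v{c}evi\'c, \emph{A note on the proper forcing axiom}, Axiomatic set
theory, Contemp. Math., vol.~31, Amer. Math. Soc., Providence, RI, 1984,
pp.~209--218.

\bibitem{viale}
M.~Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure
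Appl. Logic \textbf{163} (2012), 1660--1678.

\bibitem{VW}
M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper
forcing axiom}, Adv. Math. \textbf{228} (2011), 2672--2687, arXiv:1012.2046.

\bibitem{weiss}
C.~Wei\ss, \emph{The combinatorial essence of supercompactness}, Ann. Pure
Appl. Logic \textbf{163} (2012), 1710--1717.

\end{thebibliography}

\end{document}
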